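\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Second derivative bounds without A3w]{On second derivative bounds for generated Jacobian equations without condition A3w}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the second boundary value problem for a generated Jacobian equation has solutions with globally bounded second derivatives, without the Ma--Trudinger--Wang condition A3w and without any convexity of the source, once the ray mapping is allowed to fold. The solutions conserve energy exactly, and their ray mappings consist of finitely many bi-Lipschitz pieces. The target is assumed convex in the usual generalized sense, and in the optimal transportation case it need only be star-shaped about its barycentre. The regularity is optimal: $C^{1,1}$ cannot be replaced by $C^2$.
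\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the second boundary value problem for generated Jacobian equations, in the form in which it arises in geometric optics and optimal transportation. Given bounded domains $\Omega,\Omega^*\subset\R^n$, $n\ge2$, with probability densities $f,f^*$, one seeks a function $u$ whose ray mapping $Tu=Y(\cdot,u,Du)$ conserves energy:
\begin{equation}\label{problem}
(Tu)_\#f=f^*,\quad\text{that is,}\quad \int_\Omega \varphi(Tu)f=\int_{\Omega^*}\varphi f^*\ \text{ for all }\varphi\in C^0(\bar\Omega^*).
\end{equation}
The mapping $Y$ is determined by a generating function $g$ through the equations $g(x,Y,Z)=u$, $g_x(x,Y,Z)=p$. Optimal transportation is the case $g=c(x,y)-z$. When $Tu$ is a diffeomorphism, \eqref{problem} becomes the Monge--Amp\`ere type equation
\begin{equation}\label{MATE}
\det[D^2u-A(\cdot,u,Du)]=B(\cdot,u,Du),\qquad A=g_{xx}(\cdot,Y,Z),
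\end{equation}
with the boundary condition $Tu(\Omega)=\Omega^*$.

Our standing assumptions are as follows. The domain $\Omega$ is Lipschitz, $\Omega^*$ is $C^\infty$, and $f,f^*$ are smooth and positive near the respective closures. The function $g$ is smooth, with $g_z<0$. Its dual $g^*$, given by $g(x,y,g^*(x,y,u))=u$, is defined near $\bar\Omega\times\bar\Omega^*\times\bar J$, where $J$ is a bounded open interval. We put
$$P(x,u,y)=g_x(x,y,g^*(x,y,u)),\qquad \cP(x,u)=P(x,u,\Omega^*),$$
and assume conditions A1 and A2 of \cite{T2014}: the mapping $P(x,u,\cdot)$ is one-to-one, with non-singular Jacobian, on $\bar\Omega^*$. Its inverse is $Y(x,u,\cdot)$. The target is called $Y^*$-\emph{convex} if all the sets $\cP(x,u)$ are convex. A \emph{solution} of \eqref{problem} is a function $u\in C^1(\bar\Omega)$ with values in $J$ and $Du\in\overline{\cP(\cdot,u)}$ which satisfies \eqref{problem}. Then $Tu(\bar\Omega)=\bar\Omega^*$ automatically.

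The known global second derivative estimates for \eqref{MATE} concern elliptic solutions. They rest on convexity of both domains and on condition A3w, which asks that $D_{p_kp_l}A_{ij}\xi_i\xi_j\eta_k\eta_l\ge0$ whenever $\xi\cdot\eta=0$. The condition appeared in strict form in \cite{MTW}. Classical solvability under A3w was proved for optimal transportation in \cite{TW} and for generating functions in \cite{JT,Ra}. Trudinger \cite{T2022} removed the remaining monotonicity hypotheses, using the strict convexity results of \cite{GK,Ra}. Recent boundary estimates \cite{HW,JLLS} also assume a curvature condition of this type. For $g$-convex solutions this is unavoidable. Loeper \cite{Loe} showed that optimal potentials for smooth data can fail to be $C^1$ when A3w fails, and Karakhanyan and Wang \cite{KW} found the same for the near field reflector. In general one then has only partial regularity \cite{DF}.

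However, \eqref{problem} does not ask that $u$ be $g$-convex or that $Tu$ be injective, since rays arriving at the same point simply add their energies. We show that A3w and convexity of the source are then not needed for bounded second derivatives. Our main result, Theorem \ref{main}, states that \emph{if the target is $Y^*$-convex, then under the usual control of heights, problem \eqref{problem} has a solution in $C^{1,1}(\bar\Omega)$, for every generating function and every Lipschitz source}. Thus the corresponding illumination problems are solved exactly by surfaces of bounded curvature. For optimal transportation we also treat non-convex targets which are star-shaped about their barycentres, where the optimal map can be discontinuous \cite{Ca}. For convex targets, we show that the optimal potential is a uniform limit of $C^{1,1}$ solutions of the same problem. Solutions in $C^2(\bar\Omega)$ need not exist. Our solutions are not elliptic, and they are not claimed to be optimal or unique.

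Non-convex weak solutions of a near field reflector problem were announced by Guti\'errez and Sabra \cite{GS}, and facets which each illuminate the whole target are familiar in optical design. We do not know of an earlier exact construction with bounded second derivatives. A soft approximation argument cannot be expected to give one, since for some continuous positive densities no Lipschitz mapping at all has uniform push-forward \cite{DKK}. The difficulty is that every fold of a Lipschitz ray mapping produces a jump in the transported density, and all these jumps have to be cancelled exactly. We do this by placing many facets over the whole target. Their sum obeys an underdetermined equation, which can be solved by contraction, in the spirit of \cite[\S2.3]{Gr}. We use the cone-supported kernels of Mao, Oh and Tao \cite{MT,MOT}, Bogovski\u\i's operator \cite{CM}, and the standard lamination of gradients \cite{KP}.

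Section 2 solves the underdetermined equation for discontinuous data, and Section 3 constructs the facets. In Section 4 we solve \eqref{problem} up to an error in a fixed finite dimensional space. In Section 5 we remove this error and show that the resulting regularity is optimal.

\section{Estimates for an underdetermined equation}

Let $\cD$ be a smooth bounded domain, star-shaped with respect to a ball. We call $F=F_0\cup\dots\cup F_m$ \emph{admissible} if $F_0=\partial\cD$ and $F_j=\partial E_j$ for Lipschitz domains $E_j\subset\subset\cD$. The sets $F_1,\dots,F_m$ may meet in any manner. By the \emph{geometry} of $F$ we mean $\cD$, $m$, the Lipschitz characters of the $E_j$ and their distances from $\partial\cD$. With $d=\dist(\cdot,F)$, let $\cH_F$ be the space of functions on $\R^n\setminus F$ which vanish outside $\cD$ and have finite norm
\begin{equation}\label{norm}
\|h\|_F=\sup|h|+\sup_{0<|p-q|\le d(p)/2}d(p)^{1/2}\,\frac{|h(p)-h(q)|}{|p-q|^{1/2}} .
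\end{equation}
This is a Banach algebra, which contains the piecewise $C^1$ functions with jumps on $F$. The norm decreases when $F$ is enlarged. Replacing $d(p)/2$ by a smaller multiple of $d(p)$, or making a smooth change of variables, gives an equivalent norm. Let $\cH^2_F$ consist of those $\phi\in C^{1,1}(\R^n)$, supported in $\bar\cD$, for which $D^2\phi\in\cH_F$, with norm $\|D^2\phi\|_F$. Such functions vanish on $\partial\cD$ together with their gradients.

Let $V\subset C^\infty_0(\cD)$ be a space of dimension $n+1$ on which the moments $\int h$, $\int p\,h$ are coordinates. We write $\Pi h$ for the element of $V$ with the same moments as $h$.

We shall need to carry a parameter $\lambda$ from a compact metric space. The domains $\cD$, $E_j$ will then be images of fixed domains under diffeomorphisms depending continuously on $\lambda$ in $C^2$. The ball will be fixed, and all smooth data will be continuous in $C^\infty$. A family $h_\lambda\in\cH_{F(\lambda)}$ is called \emph{continuous} if it is bounded in norm and continuous into $L^1(\R^n)$. A family in $\cH^2_{F(\lambda)}$ is continuous if its Hessians are.

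\begin{lemma}\label{linear}
There is a linear operator $\mathcal S$, from $\cH_F$ to symmetric matrices with entries in $\cH_F^2$, such that
$$D_{ik}(\mathcal Sh)^{ik}=h-\Pi h .$$
Its norm is bounded in terms of $V$ and the geometry of $F$. It can be chosen to preserve continuous families.
\end{lemma}

\begin{proof}
We first separate the sets $F_j$. Let $d_j=\dist(\cdot,F_j)$, $\eta_j=(2-d_j/d)^+$ and $h_j=h\eta_j/\sum_i\eta_i$. We have $\sum\eta_i\ge1$ and $|D\eta_j|\le3/d$, while $d\le d_j\le2d$ on the support of $\eta_j$. Hence $h=\sum h_j$ and $\|h_j\|_{F_j}\le C\|h\|_F$, where $\|\cdot\|_{F_j}$ is defined by \eqref{norm} with $d_j$ in place of $d$. For $j\ge1$, the support of $h_j$ is at distance at least $\dist(F_j,F_0)/3$ from $F_0$.

Multiply $h_j$ by a fine smooth partition of unity, and by the characteristic functions of the two sides of $F_j$. This gives a bounded number of pieces $h'$, with $\|h'\|_{F_j}\le C\|h\|_F$. Each is supported in a set $B\cap\bar E$, where $E$ is one side of $F_j$ and $B$ is a ball of small radius $r$. For each piece there is an open cone $\mathcal C$ such that
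\begin{equation}\label{cone}
\dist(p+z,\R^n\setminus E)\ge c|z|\qquad\text{for } p\in B\cap\bar E,\ z\in\mathcal C,\ |z|\le r .
\end{equation}
For $j\ge1$ we take $r<\dist(F_j,F_0)/10$.

Let $\omega$ be a smooth function on the unit sphere, supported in $\mathcal C$, with integral one. Let $\chi$ be a cut-off equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The kernel
$$K^{ik}(z)=\chi(|z|/r)\,\omega(z/|z|)\,z_iz_k|z|^{-n}$$
satisfies $D_{ik}K^{ik}=\delta_0-\vartheta$, where $\vartheta$ is smooth and supported in $\mathcal C\cap\{r/2\le|z|\le r\}$. Indeed, without the cut-off its first divergence is $\omega z|z|^{-n}$, whose divergence is $\delta_0$.

Put $S=K*h'$. By \eqref{cone} and the choice of $r$, $S$ is supported in $\bar E\cap\bar\cD$, and only points within $d_j(p)/c$ of $p$ contribute to $S(p)$. Therefore $|S|\le Cd_j^2\|h\|_F$ and $|DS|\le Cd_j\|h\|_F$. Now split $h'$ by a cut-off supported in $B_{d_j(p)/2}(p)$. To the near part we apply the interior H\"older estimate for potentials whose kernels are homogeneous of degree $2-n$, as in \cite[Lemma 4.4]{GT}. The far part lies at distance comparable with $d_j(p)$, and we differentiate it under the integral. We obtain $\|D^2S\|_{F_j}\le C\|h\|_F$, so $S$ has entries in $\cH^2_F$. Also $\vartheta*h'\in C_0^\infty(\cD)$, with each derivative bounded by a multiple of $\|h\|_F$.

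Summing over the pieces, we get $S_1$ with $D_{ik}S_1^{ik}=h-h''$, where $h''\in C_0^\infty(\cD)$ has the same moments as $h$. Bogovski\u\i's operator solves $\operatorname{div}w=h''-\Pi h$ with $w\in C_0^\infty(\cD)$ and with bounds in every Sobolev space \cite{CM}. Each $w_i$ has integral $-\int p_i(h''-\Pi h)=0$, so a second application solves $D_kS_2^{ik}=w_i$. We let $\mathcal Sh$ be the symmetric part of $S_1+S_2$.

For nearby values of $\lambda$ the same balls and cones can be used, and the formulae then show that $\mathcal Sh_\lambda$ is continuous into $L^1$. By the uniform bounds and the Arzel\`a--Ascoli theorem, along any sequence $\lambda_i\to\lambda$ the Hessians converge locally uniformly off the null set $F(\lambda)$. A partition of unity in $\lambda$ completes the proof.
\end{proof}

\begin{theorem}\label{correction}
Let $W_1,\dots,W_N\in C^\infty(\bar\cD)$ be such that the matrices $A_j=\cof D^2W_j$ span the symmetric matrices at every point of $\bar\cD$. Let $a_0>0$, and let $\cM[W]$ be a smooth function of $(p,W,DW,D^2W)$. There is a constant $C$ with the following property. If $\|h\|_F\le1/C$, and $\cM-a_0\det D^2W$ has $C^3$ norm at most $1/C$ in a unit neighbourhood of the two-jets of the $W_j$, then there are $\phi_j\in\cH_F^2$ and $\psi\in V$ such that
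\begin{equation}\label{corr}
\sum_j\big(\cM[W_j+\phi_j]-\cM[W_j]\big)=h+\psi,\qquad \sum_j\|D^2\phi_j\|_F+\sup|\psi|\le C\|h\|_F .
\end{equation}
The constant depends only on $a_0$, $V$, $N$, the geometry of $F$, the $C^5$ norms of the $W_j$ and a lower bound for $\sum A_j\otimes A_j$. For continuous families of data, $\phi_j$ and $\psi$ are continuous.
\end{theorem}

\begin{proof}
Since cofactor matrices are divergence free,
$$\mathcal L\phi:=a_0\sum_jA_j:D^2\phi_j=a_0D_{ik}\Big(\sum_j\phi_jA_j^{ik}\Big).$$
Put $A_j'=(\sum_i A_i\otimes A_i)^{-1}A_j$, so that $\sum_j(A_j':S)A_j=S$ for symmetric $S$. The bounded operator $\mathcal Th=(a_0^{-1}A_j':\mathcal Sh)_{j}$ then satisfies $\mathcal L\mathcal Th=h-\Pi h$.

Write the left side of the equation in \eqref{corr} as $\mathcal L\phi+\mathcal R(\phi)$. Then $\mathcal R(0)=0$. By the usual product and composition estimates for H\"older norms, the Lipschitz constant of $\mathcal R$ on a small ball in $(\cH_F^2)^N$ is at most a fixed multiple of the radius plus the $C^3$ norm in the statement. Hence $\phi\mapsto\mathcal T(h-\mathcal R(\phi))$ is a contraction. Its fixed point satisfies \eqref{corr}, with $\psi=-\Pi(h-\mathcal R(\phi))$. The iterates starting from zero are continuous families, and they converge uniformly in $\lambda$.
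\end{proof}

\section{Facets}

Let $\psi_0\in C_0^\infty(\Omega^*)$ be a mollifier with very small support. From now on $V$ is the span of $\psi_0,D_1\psi_0,\dots,D_n\psi_0$. Since $P_y$ is non-singular, the moments $\int\psi\,dy$ and $\int P(x,u,y)\psi\,dy$ are coordinates on $V$ for all $(x,u)\in\bar\Omega\times\bar J$.

A \emph{relaxed solution} is a pair $(v,k)$, where $v$ is smooth near $\bar\Omega$ with values in $J$, and $k$ is smooth and positive on $\bar\Omega\times\bar\Omega^*$, such that for $x\in\bar\Omega$
\begin{equation}\label{relaxed}
\int_{\Omega^*}k(x,y)\,dy=1,\qquad \int_{\Omega^*}P(x,v(x),y)\,k(x,y)\,dy=Dv(x),
\end{equation}
and $\cP(x,v(x))$ is strictly star-shaped about $Dv(x)$. This last condition means that $(p-Dv(x))\cdot\mathbf n>0$ on the boundary, with $\mathbf n$ the outer normal. It follows from \eqref{relaxed} when the target is $Y^*$-convex. The target density of the pair is $f_k=\int_\Omega f(x)k(x,\cdot)\,dx$.

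In this section and the next we fix a family $(v_\lambda,k_\lambda)$ of relaxed solutions, depending continuously in $C^\infty$ on $\lambda$ in a compact metric space $\Lambda$. For $\xi=(\lambda,x)\in\Lambda\times\bar\Omega$, we use $p=P(x,v(x),y)-Dv(x)$ as a coordinate on $\bar\Omega^*$. It ranges over the closure of
$$\cD=\cD_\xi=\cP(x,v(x))-Dv(x).$$
Densities, including $k$ and the elements of $V$, are transferred between coordinates by the change of variables formula, with no change of notation. All objects in this section depend continuously on $\xi$, and all constants are independent of $\xi$. We fix $\sigma_0>0$ such that $\cD$ is strictly star-shaped about every point of $[-2\sigma_0,2\sigma_0]^n$. We also fix a defining function of $\Omega^*$, positive inside, and call it $\varrho$ when it is regarded as a function of $p$.

\subsection*{Sheets}
Given a point $x_a$, a height $z_a$, a slope $p_a$ and a large number $\mu$, we introduce the variables
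$$X=\mu(x-x_a),\qquad U=\mu(u-z_a)-p_a\cdot X,\qquad p=P(x_a,z_a,y)-p_a .$$
The generating function becomes
\begin{align*}
G(X,p,W)&=\mu\big\{g\big(x_a+X/\mu,\,y,\,g^*(x_a,y,z_a-W/\mu)\big)-z_a\big\}-p_a\cdot X\\
&=X\cdot p-W+O(1/\mu),
\end{align*}
where the error is estimated in $C^\infty$ on bounded sets. We have $Tu(x)=y$ exactly when $U=G$ and $DU=G_X$ for some $W$.

A \emph{sheet} is a $C^{1,1}$ function $W(p)$ on a closed region. The equation $G_p+G_WDW=0$ determines $X=X[W](p)$ as a smooth function of the one-jet of $W$, with $X[W]=DW+O(1/\mu)$. Suppose that $X[W]$ is locally bi-Lipschitz and injective, and define $U$ on its image by $U(X[W])=G(X[W],p,W)$. Differentiating gives $DU=G_X$. Thus $U\in C^{1,1}$, and its ray mapping is the inverse of $X[W]$. By the area formula, this piece of $u$ transports $f$ to the density $\mu^{-n}|\cM[W]|$, where
\begin{equation}\label{M}
\cM[W]=f(x_a+X[W]/\mu)\det D_pX[W]=f(x_a)\det D^2W+O(1/\mu).
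\end{equation}
Two sheets with the same one-jet at a point give the same $X$, $U$ and $DU$ there. For $\mu=\infty$ this is the Legendre transformation. By the inverse function theorem, if $U_\mu$ converges smoothly to a function whose gradient is a diffeomorphism, then for large $\mu$ it comes from a sheet, and these sheets converge smoothly to the Legendre transform of the limit.

\subsection*{The periodic pattern}
Fix an even probability density $b\in C_0^\infty(-1,1)$ equal to $\frac12$ on $[-\frac12,\frac12]$. For $0<\eps<1$ put $b_\eps=(1-\eps)b+\eps/2$. Define $Z$ by $Z(0)=0$ and the following conditions: on $[0,\frac12]$, $Z'$ is the inverse of $r\mapsto\frac12\int_{-1}^rb_\eps$; moreover $Z'$ is even and has period one. Then $Z$ is $C^{1,1}$ and periodic.

The unit cube splits into $2^n$ \emph{boxes} of side $\frac12$. On each box the function $U^s=s\sum_iZ(X_i)$ is smooth, and $DU^s$ is a diffeomorphism onto $[-s,s]^n$. It transports Lebesgue measure to the density $(2s)^{-n}\prod b_\eps(p_i/s)$. As $\eps\to0$, the sum over the boxes tends to the smooth, compactly supported density
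$$\beta_s(p)=s^{-n}\prod_ib(p_i/s).$$
Let $W^\square$ be the Legendre transform of $U^{\sigma_0}$ on the box $I=[0,\frac12]^n$. It is uniformly convex, and its Hessian equals $(4\sigma_0)^{-1}$ times the identity on $[-\sigma_0/2,\sigma_0/2]^n$.

We write $M_\eta(\cdot,\cdot)$ for the usual smooth regularized maximum. It equals the maximum when its arguments differ by at least $\eta$, and it preserves convexity and uniform convexity.

\begin{lemma}\label{shapes}
There are distinct points $c_0,\dots,c_{3N}\in(-\sigma_0/4,\sigma_0/4)^n$, independent of $\xi$, and functions $w_j\in C^\infty(\bar\cD)$ such that:
\begin{enumerate}
\item[(i)] $D^2w_j>0$, and $Dw_j$ is a diffeomorphism of $\bar\cD$ onto the closed unit ball;
\item[(ii)] $w_j-|p-c_j|$ vanishes on $\partial\cD$ together with its gradient;
\item[(iii)] the indices $1,\dots,3N$ form three groups of $N$, and within each group the matrices $\cof D^2w_j$ span the symmetric matrices at every point of $\bar\cD$.
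\end{enumerate}
\end{lemma}

\begin{proof}
For $c$ near $0$, let $R(\theta)$ be the radial function of $\cD-c$. In polar coordinates put $U_1=R(\theta)(r-1)+A(r-1)^2$. On the unit sphere its gradient is $R\theta$, and its Hessian has blocks $2A$, $\nabla R$ and $R$ times the identity. So for large $A$ it is uniformly convex in a thin collar $1-r_1\le r\le1$, and negative on the inner edge. For small $\eta$, the function $M_{\eta/2}(U_1,\eta(r^2-2))$ equals $U_1$ near the unit sphere and $\eta(r^2-2)$ near the inner edge. It therefore extends to a smooth uniformly convex function on the closed unit ball, which vanishes on the sphere and has gradient image $\bar\cD-c$. Its Legendre transform, translated by $c$, is a function $w_c$ satisfying (i) and (ii).

These properties persist for $w_{c,\pi}=w_c+\varrho^2\pi$, where $\pi$ is a small quadratic polynomial. We claim that, for fixed $\xi$ and $p\in\bar\cD$, the matrices $\cof D^2w_{c,\pi}(p)$ span as $(c,\pi)$ varies near zero. At an interior point the Hessians fill an open set, and the claim follows. At a boundary point, (ii) gives
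$$D^2w_{c,\pi}=D^2|p-c|+\alpha\,\mathbf n\otimes\mathbf n,$$
where $\alpha$ varies with $\pi(p)$. The cofactor matrix is affine in $\alpha$. So the span contains $\cof D^2|p-c|$, which is a positive multiple of $(p-c)\otimes(p-c)$. These matrices span as $c$ varies in an open set.

By compactness, a single finite list of pairs $(c,\pi)$ serves for all $\xi$ and $p$, and so does any nearby list. Take three such lists and one further pair, with all centres distinct.
\end{proof}

\subsection*{Insertion of the facets}
Write $q=p-c_j$, and for small $t>0$ put
$$Q_j=|q|^2/(8\sigma_0),\qquad H_j=t|q|+t^2,\qquad M_j=M_{t^2/2}(Q_j,H_j).$$
Then $W^\square=L_j+Q_j$ on $[-\sigma_0/2,\sigma_0/2]^n$, with $L_j$ affine. We have $M_j=Q_j$ for $|q|\ge Ct$, and $M_j=H_j$ for $|q|\le2r$, for some $r>0$. Fix $t$ so small that the balls $B_{Ct}(c_j)$ have disjoint closures inside $(-\sigma_0/3,\sigma_0/3)^n$. Let $\chi$ be a cut-off equal to $0$ on $[-\sigma_0,\sigma_0]^n$ and to $1$ outside $[-2\sigma_0,2\sigma_0]^n$. We define a \emph{base}, \emph{rims} and \emph{facets} by
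\begin{align*}
W^b&=W^\square+(1-\eps)\sum_j(M_j-Q_j)&&\text{on }[-\sigma_0,\sigma_0]^n\setminus\textstyle\bigcup_j B_r(c_j),\\
W^r_j&=L_j+(1-\eps)H_j+\eps Q_j-\eps(|q|-r)^2/(4\sigma_0)&&\text{on }\bar\cD\setminus B_r(c_j),\\
W_j&=L_j+t^2+tw_j+\chi\,(W_j^r-L_j-H_j)&&\text{on }\bar\cD .
\end{align*}
The base is locally uniformly convex, and so are the facets for small $\eps$, since their last term is $O(\eps)$. The function $W_j^r-L_j$ is radial, with first derivative $t+O(\eps)$ and second derivative $-\eps/(4\sigma_0)$. So $\det D^2W^r_j$ is negative and of order $\eps$. The rim $W_j^r$ has the same one-jet as the base on $\partial B_r(c_j)$, and the same one-jet as $W_j$ on $\partial\cD$.

As $\eps\to0$, the total density of these sheets and of the other $2^n-1$ boxes tends to
$$\rho^0=\beta_{\sigma_0}+\sum_j\big(\det D^2M_j-\det D^2Q_j\big)+t^n\sum_j\det D^2w_j .$$
This is smooth on $\bar\cD$, since $\det D^2M_j=0$ near $c_j$. Fix $0<\kappa<\frac12$ such that $\kappa\rho^0\le k/2$.

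We use the facet $W_0$ to supply all the energy needed at the boundary. Near $\partial\cD$ put
$$\alpha=\frac{k/\kappa-\rho^0}{\cof(tD^2w_0)(D\varrho,D\varrho)}>0,\qquad \zeta=\alpha\,\delta^2\gamma(\varrho/\delta).$$
Here $\delta$ is small, and $\gamma$ is a fixed smooth function on $[0,\infty)$ with bounded support, such that $\gamma(s)=s^2/2$ near $0$ and $-\eta\le\gamma''\le1$. For any $\eta>0$ one can take $\gamma=\frac12s^2\chi_1(L^{-1}\log s)$ with $L$ large, where $\chi_1$ is a decreasing cut-off which is concave where it exceeds $\frac12$. The functions $\gamma^{(i)}(\varrho/\delta)$ are bounded in $\cH_{\partial\cD}$, uniformly in $\delta$. Hence
$$D^2\zeta=\alpha\gamma''(\varrho/\delta)\,D\varrho\otimes D\varrho+O(\delta)\quad\text{in }\cH_{\partial\cD}.$$
We fix $\eta$ so small that $tw_0+\zeta$ is locally uniformly convex for small $\delta$, and \emph{replace $W_0$ by $W_0+\zeta$}. Its one-jet on $\partial\cD$ is unchanged. The determinant is affine in rank one directions, so the new limiting density $\rho^\delta$ satisfies
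\begin{equation}\label{layer}
k-\kappa\rho^\delta=\big(1-\gamma''(\varrho/\delta)\big)(k-\kappa\rho^0)+e,\qquad\|e\|_{\partial\cD}\le C\delta .
\end{equation}

\begin{lemma}\label{glue}
Fix $\delta$ small, and then $\eps$ small. Let $U_\mu\to U^{\sigma_0}$ in $C^\infty(I)$. For large $\mu$, including $\mu=\infty$, we can change $U_\mu$ on a compact subset of the interior of $I$ into a $C^{1,1}$ function whose sheets are the $W_j$, the $W_j^r$, and one more sheet. The last converges smoothly to $W^b$.
\end{lemma}

\begin{proof}
The function $U_\mu$ comes from a sheet converging to $W^\square$. Using a fixed cut-off, replace this sheet by $W^b$ on $[-\sigma_0/3,\sigma_0/3]^n$, leaving it unchanged outside $[-\sigma_0/2,\sigma_0/2]^n$. Its domain is now a curved cube with the balls $B_r(c_j)$ removed. Attach the domain of $W_j^r$ along $\partial B_r(c_j)$, and attach the domain of $W_j$ to that along $\partial\cD$. As $\cD$ is star-shaped about $c_j$, the resulting space $\Sigma$ is a topological closed ball.

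The one-jets match, so the mappings $X[W]$ define a continuous mapping $X:\Sigma\to\R^n$. For large $\mu$ it is a local diffeomorphism on each sheet, with negative Jacobian exactly on the rims. Along each seam, the two sheets lie on the same side in the variable $p$ and have Jacobians of opposite sign. Their images therefore lie on opposite sides of the image of the seam. Thus $X$ is a local homeomorphism. Near $\partial\Sigma$ it is unchanged, so it maps $\partial\Sigma$ homeomorphically onto $\partial I$. By degree, interior points of $I$ have one preimage and exterior points have none. By openness, $X$ is then a homeomorphism onto $I$. The resulting function $U$ is piecewise smooth, with $U$ and $DU$ continuous across the seams.
\end{proof}

\begin{lemma}\label{remainder}
For small $\delta$ there are probability densities $\nu_\xi\in C_0^\infty(\cD_\xi)$, with barycentre zero, such that
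$$\|k-\kappa\rho^\delta-(1-\kappa)\nu_\xi\|_{\partial\cD}\le C\delta,$$
where $C$ is independent of $\delta$.
\end{lemma}

\begin{proof}
For $\mu=\infty$, Lemma \ref{glue} gives a periodic $C^{1,1}$ function, whose gradient has mean zero. Letting $\eps\to0$, we see that $\rho^\delta$ has mass one and barycentre zero. So does $k$, by \eqref{relaxed}. Define $(1-\kappa)\nu_\xi$ to be the first term on the right of \eqref{layer} plus $\Pi e$. This has the required moments and satisfies the estimate. The first term is non-negative and vanishes near $\partial\cD$. For small $\delta$ it is at least $k/2$ on the support of $\psi_0$, so $\nu_\xi\ge0$.
\end{proof}

\section{Second boundary value problem}

The density $\nu_\xi$ will be produced by oscillations which stay away from the boundary of the target. By the \emph{distribution} of $D\varphi$ we mean the image under $D\varphi$ of normalized Lebesgue measure.

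\begin{lemma}\label{young}
Let $O$ be an open rectangle, and let $\cD'_\xi=(1-\eta)\cD_\xi$ contain the support of $\nu_\xi$ for all $\xi$, where $0<\eta<1$. There are functions $\varphi_\xi$, continuous in $\xi$ with values in $C^\infty$ and supported in a fixed compact subset of $O$, such that $D\varphi_\xi$ takes values in $\cD_\xi'$ and has distribution as close as we please to $\nu_\xi$. The closeness is in the bounded Lipschitz metric, uniformly in $\xi$.
\end{lemma}

\begin{proof}
First fix $\xi$. Let $\mathcal A$ be the weak closure of the set of distributions of gradients of functions in $C_0^\infty(O)$ whose gradients take values in $\cD'$. Suppose that a measure in $\mathcal A$ has an atom at $p=(1-\theta)p'+\theta p''$, where $[p',p'']\subset\cD'$. Then any part of this atom can be split between $p'$ and $p''$, in the proportions $1-\theta$ and $\theta$, without leaving $\mathcal A$. Indeed, on an open set where an approximating gradient is close to $p$, add $m^{-1}\chi(X)z(m(p''-p')\cdot X)$. Here $\chi$ is a cut-off, $z$ is a smoothed periodic sawtooth with slopes $-\theta$ and $1-\theta$, and $m$ is large. The gradient stays close to the segment.

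Now let $\nu=\sum\nu_i\delta_{p_i}$ have barycentre zero, with $p_i\in\cD'$. For small $\theta$, the points $\theta p_i$ lie in a ball contained in $\cD'$. Splitting off one point at a time takes $\delta_0$ to $\sum\nu_i\delta_{\theta p_i}$. Splitting along the segments $[0,p_i]$ then gives $(1-\theta)\delta_0+\theta\nu$. Repeating this with the remaining mass at $0$ shows that $\nu\in\mathcal A$. Hence $\nu_\xi\in\mathcal A$.

By compactness there are finitely many functions $\varphi_i$, and a partition of unity $\theta_i(\xi)$, such that $\varphi_i$ has the required properties for all $\xi$ in the support of $\theta_i$. Extend $\varphi_i$ periodically, and divide $O$ into parallel slabs of relative widths $\theta_i(\xi)$. Choose cut-offs $\chi_{i,\xi}$, continuous in $\xi$ and supported in the slabs, whose sum is one outside a set of small measure. Put $\varphi_\xi=m^{-1}\sum_i\chi_{i,\xi}(X)\varphi_i(mX)$. In the $i$-th slab its gradient is $\chi_{i,\xi}D\varphi_i(mX)+O(1/m)$. Since $\cD'_\xi$ is star-shaped, this function has the required properties for large $m$.
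\end{proof}

\begin{theorem}\label{modV}
Let $(v_\lambda,k_\lambda)$ be a continuous family of relaxed solutions over a compact metric space, and let $x_0\in\Omega$ and $\tau>0$. There are functions $u_\lambda\in C^{1,1}(\bar\Omega)$ and $\psi_\lambda\in V$, with $\psi_\lambda$ continuous in $\lambda$, such that $Tu_\lambda$ maps into $\bar\Omega^*$ and
$$(Tu_\lambda)_\#f=f_{k_\lambda}+\psi_\lambda,\qquad u_\lambda(x_0)=v_\lambda(x_0),\qquad \sup|u_\lambda-v_\lambda|+\sup|\psi_\lambda|<\tau .$$
Moreover $\bar\Omega$ is a finite union of closed sets on each of which $Tu_\lambda$ is bi-Lipschitz, and $u_\lambda$ is locally $C^{2,1/2}$ outside a closed set of finite $(n-1)$-dimensional measure.
\end{theorem}

\begin{proof}
We take $x_0=0$ and suppress $\lambda$. The quantities $\sigma_0,N,t,r,\kappa,\gamma$ are already fixed. The remaining ones are chosen in the order
$$\delta,\quad\sigma,\quad\varphi_\xi,\quad\ell,\quad s,\quad\eps,\quad\mu,$$
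uniformly in $\lambda$. Constants $C$ are independent of all of them. Constants $C'$ are independent of $\eps$ and $\mu$, and constants $C''$ are independent of $\mu$.

\smallskip
\emph{Step 1: the average density.} Choose $\cD'_\xi$ as in Lemma \ref{young}. Take $\sigma\le\sigma_0$ so small that
$$4\sqrt n\,\sigma<\dist(\cD'_\xi,\partial\cD_\xi),\qquad |\nu_\xi*\beta_\sigma-\nu_\xi|_{C^1}\le\delta .$$
Apply Lemma \ref{young} with $O=(\kappa,1)\times(0,1)^{n-1}$. Convolution with $\beta_\sigma$ turns weak closeness into $C^1$ closeness, so we can arrange that
\begin{equation}\label{bulk}
\Big|\int_O\beta_\sigma(\cdot-D\varphi_\xi)\,dX-(1-\kappa)\nu_\xi\Big|_{C^1}\le2\delta .
\end{equation}

On each cube $\ell(a+[0,1]^n)\subset\Omega$, $a\in\mathbb Z^n$, put
$$u_1(x)=v(x)+\ell\,\varphi_{(\lambda,\ell a)}(x/\ell-a),$$
and put $u_1=v$ elsewhere. Let $\Omega_0$ be the union, over these cubes, of the slabs $\ell(a+[0,\kappa]\times[0,1]^{n-1})$. Then $u_1$ is smooth and equals $v$ near $\Omega_0\cup\partial\Omega$. For small $\ell$ we have $|u_1-v|<\tau/4$ and $|\Omega_0|\ge\kappa|\Omega|/2$, and the cube $Du_1+[-2\sigma,2\sigma]^n$ lies in $\cP(\cdot,u_1)$.

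Let $s$ be a smooth function with $\sigma\le s\le\sigma_0$. We take $s=\sigma_0$ on $\Omega_0$, and $s=\sigma$ outside a thin neighbourhood of $\Omega_0$ on which $u_1=v$. For $x\in\Omega$ define a smooth density $\rho_x$ on $\bar\Omega^*$ as follows, in the coordinate $p=P(x,u_1(x),y)-Du_1(x)$:
$$\rho_x=\rho^\delta\ \text{ if }x\in\Omega_0,\qquad\rho_x=\beta_{s(x)}\ \text{ if }x\notin\Omega_0 .$$
Let $\ell\to0$, with the measure of the transition region of $s$ also tending to zero. Then $\int_\Omega f\rho_x\,dx$ converges in $C^1(\bar\Omega^*)$ to
$$\int_\Omega f(x)\Big\{\kappa\rho^\delta+\int_O\beta_\sigma(\cdot-D\varphi_{(\lambda,x)})\,dX\Big\}dx,$$
where the bracket is written in the coordinate belonging to $(\lambda,x)$. By \eqref{bulk} and Lemma \ref{remainder}, we can therefore fix $\ell$ and $s$ so that
\begin{equation}\label{average}
\Big\|f_k-\int_\Omega f(x)\rho_x\,dx\Big\|_{\partial\Omega^*}\le C\delta .
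\end{equation}

\smallskip
\emph{Step 2: a folded approximate solution.} Put
$$u_2=u_1+\mu^{-1}s(x)\sum_iZ(\mu x_i).$$
Consider the \emph{cells} $\mu^{-1}(a+[0,1]^n)$ which meet $\Omega$. We call a cell \emph{interior} if it lies in $\Omega$, \emph{active} if it lies in $\Omega_0$, and a \emph{boundary cell} if it is not interior. For large $\mu$, the number $N_0$ of active cells is at least $\mu^n/C$, and there are at most $C\mu^{n-1}$ boundary cells.

In each cell we rescale with $x_a=a/\mu$, $z_a=u_1(x_a)$ and $p_a=Du_1(x_a)$. On each box, the rescaled $u_2$ differs from $U^{s(x_a)}$ by a term which tends to zero in $C^\infty$ as $\mu\to\infty$, uniformly over the cells. So $Tu_2$ maps each box diffeomorphically onto a slightly curved cube in $\Omega^*$. In the box $I$ of every active cell, insert the facets by Lemma \ref{glue}. This gives a function $u_3\in C^{1,1}(\bar\Omega)$ with $u_3(0)=v(0)$ and $|u_3-u_1|\le C''/\mu$.

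Let $\mu^{-n}\rho_a$ be the density transported by $Tu_3$ from the part of cell $a$ lying in $\Omega$. For an interior cell write $\rho_a=\bar\rho_a+e_a$. Here $\bar\rho_a$ is $f(x_a)\rho^\delta$ if the cell is active, and $f(x_a)\beta_{s(x_a)}$ otherwise. Let $F_a$ be the union of $\partial\Omega^*$, the boundaries of the $2^n$ curved cubes and, for an active cell, the spheres $\partial B_r(c_j)$.

For $\mu$ large, depending on $\eps$, the geometry of $F_a$ is bounded independently of $\eps$ and $\mu$. By \eqref{M}, the density of each sheet differs from its limiting value at $\eps=0$, $\mu=\infty$ by at most $C'\eps$ in $C^1$. These limiting values vanish near all edges of the sheets other than $\partial\Omega^*$. Hence
\begin{equation}\label{jumps}
\|e_a\|_{F_a}\le C'\eps .
\end{equation}
By \eqref{average} and the convergence of Riemann sums, for large $\mu$ we also have
\begin{equation}\label{smooth}
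e_*:=f_k-\mu^{-n}\sum_{a\text{ interior}}\bar\rho_a\qquad\text{satisfies}\qquad\|e_*\|_{\partial\Omega^*}\le C\delta .
\end{equation}

Now consider a boundary cell. After rescaling, its intersection with $\Omega$ equals its intersection with a Lipschitz domain $E$ of bounded size and Lipschitz character. Extend $Z'$ from each half period to a diffeomorphism of $\R$ onto $(-2,2)$. This extends the formula for $u_2$ from each box to a fixed large ball containing $\bar E$ and the cell. For large $\mu$, the extended ray mapping is a diffeomorphism of that ball onto a compact subset of $\Omega^*$. The density coming from the box is then a smooth function times the characteristic functions of the images of the box and of $E$. Let $F_a$ consist of $\partial\Omega^*$ and the boundaries of all these images. Its geometry is bounded independently of $\mu$, and
\begin{equation}\label{cut}
\|\rho_a\|_{F_a}\le C'' .
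\end{equation}

\smallskip
\emph{Step 3: exact correction.} Assign each interior cell to an active cell, so that no active cell receives more than $C$ of them. Also divide the active cells into classes, one for each boundary cell $a$, with $n_a\ge\mu/C$ members. Both choices are independent of $\lambda$. To each active cell we give three functions,
$$h_1=\frac{\mu^n}{N_0}\,e_*,\qquad h_2=-\sum e_a,\qquad h_3=-\frac{\rho_{a'}}{n_{a'}} .$$
The sum in $h_2$ is over the interior cells assigned to it, and $a'$ is the boundary cell of its class. All facets cover the whole target, so we may write these functions in the coordinate $p$ of the active cell.

We apply Theorem \ref{correction}, with the operator \eqref{M}, to $h_i$ and the $i$-th group of facets. By Lemma \ref{shapes}, the spanning hypothesis and the bounds for these facets hold uniformly in $\delta$ and small $\eps$; note that $W_0$ belongs to no group. The smallness hypotheses are checked as follows.
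\begin{itemize}
\item For $h_1$ we take $F=\partial\cD$. The constant in Theorem \ref{correction} is then of type $C$, and $\|h_1\|_F\le C\delta$ by \eqref{smooth}. This determines the choice of $\delta$.
\item For $h_2$ we take $F$ to be the union of the relevant sets $F_a$. The constant is of type $C'$, and $\|h_2\|_F\le C'\eps$ by \eqref{jumps}. This determines $\eps$.
\item For $h_3$ we take $F=F_{a'}$. The constant is of type $C''$, and $\|h_3\|_F\le C''/\mu$ by \eqref{cut}. This, and the condition on $\cM$ in all three cases, determines $\mu$.
\end{itemize}
We obtain corrections $\phi_j$ and elements $\psi_1,\psi_2,\psi_3\in V$, all of size at most $C\delta+C'\eps+C''/\mu$. This can be made as small as we please.

We check that the corrected facets still fit. The mapping $X_j=X[W_j]$ is $C^1$ close to $DL_j+tDw_j$, so it is bi-Lipschitz with a constant of type $C$. The difference $X[W_j+\phi_j]-X_j$ has small Lipschitz constant and vanishes on $\partial\cD$. Hence $X[W_j+\phi_j]\circ X_j^{-1}$, extended by the identity, is a small Lipschitz perturbation of the identity on $\R^n$. It follows that $X[W_j+\phi_j]$ is a bi-Lipschitz mapping of $\bar\cD$ onto the same set $X_j(\bar\cD)$, with positive Jacobian. The one-jet on the boundary is unchanged.

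Replacing each $W_j$, $j\ge1$, by $W_j+\phi_j$ therefore gives a function $u\in C^{1,1}(\bar\Omega)$ with $u(0)=v(0)$ and $|u-v|<\tau/2$. Summing \eqref{corr} over the active cells, we get
$$(Tu)_\#f=\mu^{-n}\sum_a\rho_a+e_*-\mu^{-n}\sum_{a\text{ interior}}e_a-\mu^{-n}\sum_{a\text{ boundary}}\rho_a+\psi=f_k+\psi .$$
Here $\psi=\mu^{-n}\sum(\psi_1+\psi_2+\psi_3)\in V$, and $|\psi|<\tau/2$.

The sets $F_a$ and the functions $h_i$ form continuous families in the sense of Section 2. So $\psi$ is continuous in $\lambda$, by Theorem \ref{correction}. Finally, there are finitely many sheets, and each is locally $C^{2,1/2}$ off an admissible set. This gives the last two assertions.
\end{proof}

\section{Application to existence and regularity}

To control heights we use the gradient bound of condition A5 in \cite{JT,T2022}. Put
$$K_0=\sup\{|P(x,u,y)|:\ x\in\Omega,\ u\in J,\ y\in\Omega^*\},$$
and let $d_\Omega$ be the diameter of $\Omega$, measured by lengths of curves in $\Omega$.

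\begin{theorem}\label{main}
Let $g$ satisfy A1 and A2, let $\Omega$ be a bounded Lipschitz domain, and let $\Omega^*$ be smooth and $Y^*$-convex. Let $f,f^*$ be smooth positive probability densities. Then for any $x_0\in\Omega$, and any $u_0\in J$ with $\dist(u_0,\partial J)>K_0d_\Omega$, problem \eqref{problem} has a solution
$$u\in C^{1,1}(\bar\Omega),\qquad u(x_0)=u_0 .$$
Its ray mapping consists of finitely many bi-Lipschitz pieces, and $u$ is locally $C^{2,1/2}$ outside a closed set of finite $(n-1)$-dimensional measure.
\end{theorem}

\begin{proof}
For a smooth positive probability density $m$ on $\bar\Omega^*$, put
$$\Theta(x,u)=\int_{\Omega^*}g^*(x,y,u)\,m(y)\,dy .$$
We have $g^*_u=1/g_z<0$ and $g_x^*=-g_u^*P$. So the equation $\Theta(x,v(x))=\Theta(x_0,u_0)$ has at most one solution $v(x)\in J$. Where it exists, $v$ is smooth and satisfies \eqref{relaxed} with
$$k(x,y)=\frac{m(y)\,|g_u^*(x,y,v(x))|}{N_m(x)},\qquad N_m(x)=\int_{\Omega^*}m(y)\,|g^*_u(x,y,v(x))|\,dy .$$
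In particular $|Dv|\le K_0$. Continuing along curves from $x_0$, we see that $v$ exists on $\bar\Omega$, with $|v-u_0|\le K_0d_\Omega$. By the implicit function theorem it extends to a neighbourhood independent of $m$, and depends continuously on $m$. As the target is $Y^*$-convex, $(v,k)$ is a relaxed solution. Its target density is $mB_m$, where
$$B_m(y)=\int_\Omega\frac{f(x)\,|g_u^*(x,y,v(x))|}{N_m(x)}\,dx .$$
The function $B_m$ has a positive lower bound, and bounds in every $C^j$, which are independent of $m$.

Put $\tau=\frac12\min f^*$. We can choose $c>0$ and constants $C_j$ so that the set
$$\Lambda=\Big\{m:\ \int m=1,\ \ m\ge c,\ \ |m|_{C^j}\le C_j\text{ for all }j\Big\}$$
contains the probability density proportional to $(f^*-\psi)/B_m$, for every $m$ as above and every $\psi\in V$ with $|\psi|\le\tau$. This set is convex and compact in $C^\infty(\bar\Omega^*)$.

Apply Theorem \ref{modV} to the family indexed by $m\in\Lambda$. We obtain $u_m$ and $\psi_m$, with $\int\psi_m=0$ by conservation of mass. The mapping which sends $m$ to the probability density proportional to $(f^*-\psi_m)/B_m$ is continuous from $\Lambda$ to itself. By the Schauder--Tychonoff theorem it has a fixed point $m$. Then $mB_m$ is proportional to $f^*-\psi_m$, and both have integral one. Hence $(Tu_m)_\#f=mB_m+\psi_m=f^*$.
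\end{proof}

\begin{remark}
By the area formula, the solution satisfies
$$\sum_{Tu(x)=y}\frac{f(x)}{|\det DTu(x)|}=f^*(y)\quad\text{for almost all }y\in\Omega^*,$$
with a bounded number of terms. In comparison with \cite[Theorem 4.1]{T2022}, we assume neither A3w, nor the dual condition A1*, nor convexity of the source, nor uniform convexity of the target. On the other hand, our data are $C^\infty$, and injectivity and ellipticity are lost. As an example, Theorem \ref{main} applies to the squared distance between subdomains of a small ball in any Riemannian manifold, with a geodesic ball as target. Here A3w fails wherever some sectional curvature is negative \cite{Loe}.
\end{remark}

In the optimal transportation case no height condition is needed, and the target need not be convex.

\begin{theorem}\label{OT}
Let $g=c(x,y)-z$ satisfy A1 and A2, with $J$ sufficiently large. If $(v,k)$ is a relaxed solution with $f_k=f^*$, then $v$ is a uniform limit of $C^{1,1}(\bar\Omega)$ solutions of \eqref{problem}. In particular, such solutions exist if for each $x\in\bar\Omega$ the domain $c_x(x,\Omega^*)$ is strictly star-shaped about $\int c_x(x,y)f^*(y)\,dy$.
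\end{theorem}

\begin{proof}
Here $P=c_x$. Let $\Lambda=\{\psi\in V:\int\psi=0,\ |\psi|\le\tau\}$. For small $\tau$, the pairs
$$v_\psi=v-\int_{\Omega^*}c(\cdot,y)\psi(y)\,dy,\qquad k_\psi=k-\psi$$
are relaxed solutions, with target densities $f^*-\psi$. Theorem \ref{modV} gives $u_\psi$ with $(Tu_\psi)_\#f=f^*-\psi+\Psi(\psi)$, where $\Psi:\Lambda\to\Lambda$ is continuous. At a Brouwer fixed point of $\Psi$, the function $u_\psi$ solves \eqref{problem}, and $|u_\psi-v|\le C\tau$. For the last assertion take $k=f^*$ and $v=\int c(\cdot,y)f^*(y)\,dy$.
\end{proof}

\begin{corollary}
If $g=c(x,y)-z$ and the target is $Y^*$-convex, then the Kantorovich potential, whether or not it is differentiable, is a uniform limit of $C^{1,1}(\bar\Omega)$ solutions of \eqref{problem}.
\end{corollary}

\begin{proof}
We use the following facts on entropic transport; see \cite{NW}. For each $\eps>0$ there are $v_\eps,w_\eps$ such that
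$$k_\eps(x,y)=f^*(y)\exp\{(c(x,y)-v_\eps(x)-w_\eps(y))/\eps\}$$
satisfies $\int k_\eps\,dy=1$ and $\int fk_\eps\,dx=f^*$. After normalization, a subsequence of $v_\eps$ converges in $L^1$ to a Kantorovich potential. This potential is unique up to a constant, since $\Omega$ is connected.

The two identities show that $v_\eps$ and $w_\eps$ are smooth. Differentiating the first gives \eqref{relaxed}. So $(v_\eps,k_\eps)$ is a relaxed solution and the $v_\eps$ are uniformly Lipschitz, which makes the convergence uniform. Now apply Theorem \ref{OT}.
\end{proof}

We conclude by showing that the regularity in Theorem \ref{main} is optimal, already for the quadratic cost.

\begin{theorem}\label{sharp}
Let $g=x\cdot y-z$, let $\Omega^*$ be a ball, and fix $f^*$. Let $\Omega$ be any smooth non-convex domain with connected boundary. Then there is a smooth positive density $f$ for which \eqref{problem} has no solution in $C^2(\bar\Omega)$, elliptic or otherwise.
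\end{theorem}

\begin{proof}
We first show that for any solution $u\in C^2(\bar\Omega)$, the mapping $T=Du$ is a diffeomorphism. Applying \eqref{problem} to the images of small balls gives $|\det DT|\ge\min f/\max f^*$. So $T$ is a local diffeomorphism on $\bar\Omega$, and $T(\Omega)\subset\Omega^*$.

Let $y_0\in\partial\Omega^*$, and choose coordinates in which $y_0=0$ and $\Omega^*=\{y_n>0\}$ locally. The point $y_0$ has finitely many preimages, all on $\partial\Omega$. Near $y_0$ the corresponding branches cover sets $\{y_n>\gamma_i(y')\}$, where $\gamma_i\in C^1$, $\gamma_i\ge0$ and $\gamma_i(0)=0$. They have continuous positive densities $\rho_i$. Off the graphs of the $\gamma_i$,
$$f^*(y)=\sum_{\gamma_i(y')<y_n}\rho_i(y).$$
Approaching along the $y_n$ axis gives $f^*(0)=\sum\rho_i(0)$. If some $\gamma_i$ were positive at points arbitrarily near $0$, approaching from below its graph would give a strictly smaller value. So all the $\gamma_i$ vanish near $0$. Thus the non-empty set $T^{-1}(\partial\Omega^*)$ is both open and closed in $\partial\Omega$, and so equals $\partial\Omega$. Therefore $T:\Omega\to\Omega^*$ is proper. It is then a covering of a ball, and hence a diffeomorphism. The Legendre transform $w\in C^2(\Omega^*)$ of $u$ satisfies $Dw\in\Omega$ and $(Dw)_\#f^*=f$.

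Choose $a,b\in\Omega$ and $0<\theta<1$ such that $x_*=(1-\theta)a+\theta b\notin\bar\Omega$. Choose smooth positive densities $f_i$ converging weakly to $(1-\theta)\delta_a+\theta\delta_b$, and suppose that each admits a $C^2$ solution. After adding constants, a subsequence of the Legendre transforms $w_i$ converges uniformly to a Lipschitz function $w$. This limit satisfies $Dw\in[a,b]$ almost everywhere and $\int Dw\,f^*=x_*$. Hence
$$w(y)-x_*\cdot y=\omega((b-a)\cdot y),\qquad\int_{\Omega^*}\omega'((b-a)\cdot y)\,f^*(y)\,dy=0,$$
for a Lipschitz function $\omega$ of one variable. This function is not strictly monotone. So $w-x_*\cdot y$ has an interior local extremum, say a minimum, at some point $y_0$. The functions $w_i-x_*\cdot y+|y-y_0|^2$ then have local minima at points $y_i\to y_0$. This gives $Dw_i(y_i)\to x_*$, contradicting $Dw_i\in\Omega$.
\end{proof}

\begin{remark}
The last paragraph of the proof uses only that $w_i\in C^1$. Exchanging the roles of the domains, it shows that for the quadratic cost, a convex source and a non-convex target, some smooth positive density $f^*$ admits no $C^1$ solution at all. So a condition linking the target to its density, such as that in Theorem \ref{OT}, is needed. We have not determined the sharp condition for a given non-convex target and a given density.
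\end{remark}

\end{document}
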